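\documentclass[a4paper,10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{\Large\textsc{Dimensions of pinched attractors for all irrational rotations and all supercritical parameters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
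\maketitle

\begin{abstract}
We determine the dimensions of the strange non-chaotic attractor of Grebogi, Ott, Pelikan and Yorke over the $D$-torus, for every minimal rotation and every parameter above the threshold at which the attractor appears. The Hausdorff, pointwise and information dimensions equal $D$. The closure of the attractor is filled in, and its box-counting and packing dimensions equal $D+1$. Earlier results required a Diophantine rotation and a large parameter. In the same generality, we show that the $D$-dimensional Hausdorff measure is finite for all $D\geq2$, as conjectured by Gr\"oger and J\"ager, and that it is not $\sigma$-finite for $D=1$, which answers their question on rectifiability.
\end{abstract}

\section{Introduction}

A standard model for \emph{strange non-chaotic attractors (SNA)}, going back to Grebogi, Ott, Pelikan and Yorke \cite{GOPY}, is the case $D=1$ of the family
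\begin{equation}\label{e.F}
F_\kappa:\T^D\times[0,1]\to\T^D\times[0,1],\qquad
F_\kappa(\theta,x)=\Big(\theta+\rho,\ \tanh(\kappa x)\cdot\frac1D\sum_{i=1}^D|\sin(\pi\theta^{(i)})|\Big).
\end{equation}
Here $\theta=(\theta^{(1)},\dots,\theta^{(D)})\in\T^D=\R^D/\Z^D$, $\kappa>0$, and $\rho$ is \emph{totally irrational}, that is, the rotation by $\rho$ is minimal. The fibre over $\theta=0$ is collapsed to a point, whence the name \emph{pinched skew product} \cite{Gl}. The global attractor $\Acal=\bigcap_nF_\kappa^n(\T^D\times[0,1])$ is the region between the zero line and the \emph{upper bounding graph}
\[
\varphi^+(\theta)=\max\{x\mid(\theta,x)\in\Acal\}.
\]
We write $\Phi^+=\{(\theta,\varphi^+(\theta))\mid\theta\in\T^D\}$, and $\mu$ for the image of Lebesgue measure under $\theta\mapsto(\theta,\varphi^+(\theta))$. Let
\[
\kappa_D=\exp\Big(-\int_{\T^D}\log\Big(\frac1D\sum_{i=1}^D|\sin(\pi\theta^{(i)})|\Big)\,d\theta\Big),\qquad\text{so that }\kappa_1=2 .
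\]
By the work of Keller \cite{Ke} (see also \cite{RFJ} for $D\geq2$), $\varphi^+$ is an SNA with physical measure $\mu$ when $\kappa>\kappa_D$. It is then positive almost everywhere and zero on a dense set. For $\kappa\leq\kappa_D$ it vanishes almost everywhere.

Ding, Grebogi and Ott \cite{DGO} conjectured that for $D=1$ the SNA has box-counting dimension two and information dimension one. A related problem is whether the closure of $\Phi^+$ is all of $\Acal$. This kind of question originates with Herman \cite{He} and was taken up in \cite{Ke,Gl,St}. For Diophantine $\rho$, and $\kappa$ large in terms of the Diophantine constants, J\"ager \cite{Ja} proved that $\overline{\Phi^+}=\Acal$ when $D=1$. Under the same assumptions, Gr\"oger and J\"ager \cite{GJ} showed that $\Phi^+$ has Hausdorff dimension $D$ and that $\mu$ is rectifiable. Later work treats non-smooth saddle-node bifurcations \cite{FGJ}, forced circle maps \cite{FW} and finite-time Lyapunov exponents of \eqref{e.F} \cite{RFJ}, again for Diophantine rotations and strong expansion. (For certain smooth invertible models, the information dimension can be obtained from general dimension formulas, see \cite{KKHO} and the discussion in \cite{FW}. These do not control the whole graph.)

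Our first result removes both assumptions.

\begin{thm}\label{t.dim}
Let $D\geq1$, let $\rho$ be totally irrational and let $\kappa>\kappa_D$.
\begin{itemize}
\item[(i)] $\Phi^+$ has Hausdorff dimension $D$. The measure $\mu$ is $D$-rectifiable, and its pointwise and information dimensions equal $D$. The set $\Pcal=\{\theta\mid\varphi^+(\theta)=0\}$ has Hausdorff dimension zero.
\item[(ii)] $\overline{\Phi^+}=\supp\,\mu=\Acal$. The box-counting and packing dimensions of $\Phi^+$ equal $D+1$.
\end{itemize}
\end{thm}

Thus the conjecture of \cite{DGO} holds for \eqref{e.F} whenever there is an SNA at all.

Two further problems were left open in \cite{GJ}, even for Diophantine $\rho$ and large $\kappa$. It is shown there that the Hausdorff measure $\Hcal^D(\Phi^+)$ is infinite for $D=1$ and finite for sufficiently large $D$, and it is conjectured to be finite for every $D\geq2$. It is also asked whether $\Phi^+$ is countably $1$-rectifiable when $D=1$. We settle both, again in the full range.

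\begin{thm}\label{t.measure}
Let $\rho$ be totally irrational and let $\kappa>\kappa_D$.
\begin{itemize}
\item[(i)] If $D=1$, then $\Hcal^1$ is not $\sigma$-finite on $\Phi^+$. In particular, $\Phi^+$ is not countably $1$-rectifiable.
\item[(ii)] If $D\geq2$, then $0<\Hcal^D(\Phi^+)<\infty$, and $\varphi^+$ lies in the Sobolev space $W^{1,1}(\T^D)$.
\end{itemize}
\end{thm}

\begin{rem}
We prove Theorems~\ref{t.dim} and~\ref{t.measure}(i) for all fibre maps $g(\theta)f(x)$ with $f$ strictly concave and $g$ having a single zero of finite order, as soon as the zero line has a positive Lyapunov exponent (Section~\ref{s.class}). Some condition on the system is needed, since there are pinched skew products whose upper bounding graph has isolated points \cite{Ja}. The general class in \cite{GJ} is defined by quantitative estimates instead of concavity and product structure, and is not contained in ours.
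\end{rem}

As in \cite{Ja,GJ}, we approximate $\varphi^+$ by the iterates of the line $\T^D\times\{1\}$, and the splitting of $\Phi^+$ into Lipschitz graphs and a remainder over a zero-dimensional set is the scheme of \cite{GJ}. The use of concavity as a source of contraction is due to Keller \cite{Ke}. Section~\ref{s.outline} describes what has to be added. The basic estimates are derived in Section~\ref{s.est}, and the two theorems are proved in Sections~\ref{s.dim} and~\ref{s.measure}.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm and $\|\theta\|$ for the Euclidean distance from $\theta$ to $0$ in $\T^D$. Short vectors in $\R^D$ are identified with their images in $\T^D$. The letter $C$ denotes positive constants that depend only on the map under consideration. Throughout,
\[
\tau_k=k\rho,\qquad\theta_k=\theta-k\rho,\qquad d_m(\theta)=\min_{1\leq k\leq m}\|\theta_k\| .
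\]

\subsection{Pinched skew products}\label{s.class}

Let $\Kcal$ be the class of maps $T(\theta,x)=(\theta+\rho,g(\theta)f(x))$ on $\T^D\times[0,1]$, with $\rho$ totally irrational, such that
\begin{itemize}
\item[$(\Kcal1)$] $f:[0,1]\to[0,1]$ is $\mathcal C^1$, increasing and strictly concave, and $f(0)=0$; we put $\kappa=f'(0)$;
\item[$(\Kcal2)$] $g:\T^D\to[0,1]$ is Lipschitz with constant $\beta$, $g(0)=0$, and $g(\theta)\geq\gamma\|\theta\|^p$ for some $\gamma>0$ and $p\geq1$;
\item[$(\Kcal3)$] $\lambda:=\log\kappa+\int\log g\,d\theta>0$.
\end{itemize}
Note that $\kappa>1$. Let $\Kcal^*$ be the subclass for which, in addition,
\begin{itemize}
\item[$(\Kcal4)$] $f(x)=\tanh(\kappa x)$, $p=1$, and $g(z)+C|z|^2$ is convex near $z=0$ for some $C$.
\end{itemize}

\begin{example}\label{x.F}
For $\kappa>\kappa_D$ we have $F_\kappa\in\Kcal^*$. Indeed, $|\sin(\pi t)|\geq2|t|$ for $|t|\leq1/2$, the function $|\sin(\pi t)|+\pi^2t^2/2$ is convex, and $\lambda=\log(\kappa/\kappa_D)$.
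\end{example}

For $T\in\Kcal$, we define $\Acal,\varphi^+,\Phi^+,\mu$ and $\Pcal$ as above. The \emph{iterated upper bounding lines} are given by
\[
\varphi_m(\theta)=\Psi_m(g(\theta_1),\dots,g(\theta_m)),\qquad\Psi_m(t_1,\dots,t_m)=t_1f(t_2f(\cdots t_mf(1)\cdots)),
\]
with $\varphi_0=1$. They are continuous and decrease to $\varphi^+$. Hence $\varphi^+$ is upper semi-continuous, $\varphi^+(\theta)=g(\theta_1)f(\varphi^+(\theta_1))$, and $\Acal=\{(\theta,x)\mid0\leq x\leq\varphi^+(\theta)\}$. Since $0\leq xf'(x)\leq f(x)$, the function $\Psi_m$ increases in each variable and satisfies
\begin{equation}\label{e.loglip}
|\log\Psi_m(t_1,\dots,t_m)-\log\Psi_m(t'_1,\dots,t'_m)|\leq\sum_{k=1}^m|\log t_k-\log t_k'|
\end{equation}
on $(0,1]^m$.

\subsection{Dimensions and rectifiability}

We refer to \cite{Ma} for the Hausdorff measures $\Hcal^s$ and for the Hausdorff, box-counting and packing dimensions $D_H$, $D_B$ and $D_P$. Recall that $D_H$ is countably stable, that $D_B$ does not change under taking closures, and that $D_P(A)$ is the infimum of $\sup_i\overline D_B(A_i)$ over all countable covers $(A_i)$ of $A$.

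The \emph{pointwise dimension} of $\mu$ at $w$ and the \emph{information dimension} of $\mu$ are the limits, as $r\to0$, of
\[
\frac{\log\mu(B_r(w))}{\log r}\qquad\text{and}\qquad\int\frac{\log\mu(B_r(w))}{\log r}\,d\mu(w).
\]
If the first limit exists and equals a constant $\mu$-almost everywhere, then the second exists and equals the same constant (\cite{Cu}; see also \cite[Section 2.2]{GJ}).

A set is \emph{countably $D$-rectifiable} if it is covered, up to an $\Hcal^D$-null set, by countably many Lipschitz images of subsets of $\R^D$. Such a set has $\sigma$-finite $\Hcal^D$-measure. A measure is \emph{$D$-rectifiable} if it is absolutely continuous with respect to the restriction of $\Hcal^D$ to such a set. We need the following case of Eilenberg's inequality.

\begin{lem}[{\cite[Theorem 7.7]{Ma}}]\label{l.eil}
If $E\subseteq\T^1\times[0,1]$ and $\Hcal^1(E)<\infty$, then $E\cap(\T^1\times\{c\})$ is finite for almost every $c$.
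\end{lem}

\subsection{Best approximations}

Let $q_0=1$ and $\delta_n=\|q_n\rho\|$, where $q_{n+1}$ is the least $k\geq1$ with $\|k\rho\|<\delta_n$. Then $q_n\nearrow\infty$ and $\delta_n\searrow0$. Choose $v_n\in\R^D$ with $v_n\equiv q_n\rho$ and $|v_n|=\delta_n$. The vector $q_{n+1}v_n-q_nv_{n+1}$ lies in $\Z^D$. It is non-zero because its first term is longer than its second. This gives the well-known inequalities
\begin{equation}\label{e.best}
\|k\rho\|\ \geq\ \delta_n\ \geq\ \frac1{2q_{n+1}}\qquad\text{for }0<k<q_{n+1}.
\end{equation}

\section{Outline of the strategy}\label{s.outline}

The line $\varphi_m$ has downward peaks at $\tau_1,\dots,\tau_m$. For Diophantine $\rho$ and large $\kappa$, these are isolated and become exponentially thin. For Liouvillean $\rho$ this picture fails. If $\delta_n$ is tiny, the points $\tau_i,\tau_{i+q_n},\tau_{i+2q_n},\dots$ creep along a straight line, and very many peaks merge into a single valley. However, there are only $q_n$ such valleys, and each has a diameter exponentially small in $q_n$. Proposition~\ref{p.prod} makes this precise in terms of the derivative of $T^m$ along the zero line, at the optimal rate $\lambda$.

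Outside the peaks and valleys, an orbit on $\Phi^+$ cannot stay close to the zero line. It therefore spends a positive proportion of time at a definite height, where strict concavity contracts ratios. This replaces the largeness of $\kappa$ and yields the Lipschitz pieces of $\Phi^+$.

To fill in $\Acal$, we show that $\varphi_{q_n}$ is close to any prescribed intermediate height on a ball of polynomial size in $1/q_n$. The set where $\varphi_{q_n}$ differs appreciably from $\varphi^+$ is exponentially small and cannot cover that ball.

The most delicate point is the finiteness of $\Hcal^D(\Phi^+)$. The walls of a valley can be steeper than any given function of $q_n$, so a bound on the slope alone is of no use. Instead, we bound the slope by the radial derivative of a bounded auxiliary function and integrate by parts. This fails in a thin tube around the axis of the valley, which we treat by a telescoping argument along orbits.

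\section{Estimates on the iterated upper bounding lines}\label{s.est}

Let $T\in\Kcal$. The derivative of $T^m$ along the zero line is
\[
P_m(\theta)=\prod_{k=1}^m\kappa g(\theta_k),\qquad P_0=1.
\]
To estimate it we count visits near the zero of $g$. Fix $\theta$ and let $N_m(s)=\#\{1\leq k\leq m\mid\|\theta_k\|<s\}$.

\begin{lem}\label{l.count}
(i) If $s\leq\delta_{i-1}/2$, then $N_m(s)\leq\lceil m/q_i\rceil$.

(ii) If $\delta_i\leq1/2$ and $s\geq\delta_i/2$, then $N_m(s)\leq16sm+4sq_i/\delta_i$.
\end{lem}
\begin{proof}
(i) By \eqref{e.best}, two visits are at least $q_i$ steps apart.

(ii) Let $L=\lfloor1/(2\delta_i)\rfloor\geq1/(4\delta_i)$. Split $\{1,\dots,m\}$ into residue classes modulo $q_i$, and cut each class into at most $1+m/(q_iL)$ pieces of at most $L$ consecutive terms. Within a piece, two points $\theta_k$ and $\theta_{k+lq_i}$ have distance exactly $|l|\delta_i$. So a piece contains at most $1+2s/\delta_i\leq4s/\delta_i$ visits, and there are at most $q_i+4\delta_im$ pieces.
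\end{proof}

We now fix a small constant $\eps$. Let $\chi(x)=f(x)/(\kappa x)$, which decreases from $\chi(0)=1$ to $\chi(1)\in(0,1)$. Choose $x_*\in(0,1)$ with $\chi(x_*)\geq e^{-\lambda/2}$. By strict concavity, $\eta=\max_{x\in[x_*,1]}xf'(x)/f(x)$ lies in $(0,1)$. Set
\begin{equation}\label{e.eps}
\eps=\min\Big\{\frac{\lambda}{72},\ \frac{\lambda\log\eta}{44\log\chi(1)}\Big\},\qquad r_k=e^{-\eps k/p}.
\end{equation}
Call a pair $(m,\theta)$ \emph{resonant} if, for the $n$ with $q_n\leq m<q_{n+1}$, we have
\[
m\delta_n<r_{q_n}\qquad\text{and}\qquad d_{q_n}(\theta)<2r_{q_n}.
\]
The next statement is related to the estimate of Avila and Jitomirskaya \cite{AJ} for sine products of length $q_n$ with the smallest factor removed. Here we need all lengths and all dimensions.

\begin{prop}\label{p.prod}
For all sufficiently large $m$ and all $\theta$ we have $P_m(\theta)\leq e^{(\lambda+\eps)m}$ and, unless $(m,\theta)$ is resonant,
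\begin{equation}\label{e.lower}
P_m(\theta)\ \geq\ e^{(\lambda-7\eps)m}\,d_m(\theta)^p .
\end{equation}
\end{prop}
\begin{proof}
Choose $0<s_0\leq\min\{1/4,\delta_0/2\}$ so small that $14p\sqrt{s_0}\leq\eps$ and that $g_0=\max\{g,\gamma s_0^p\}$ satisfies $\int\log(\kappa g_0)<\lambda+\eps$. The function $\log(\kappa g_0)$ is continuous and has mean at least $\lambda$. By unique ergodicity, its Birkhoff sums of length $m$ lie between $(\lambda-\eps)m$ and $(\lambda+\eps)m$ for large $m$, uniformly in $\theta$. This gives the upper bound. By $(\Kcal2)$ we have $\log g(\theta)\geq\log g_0(\theta)-p\log^+(s_0/\|\theta\|)$, and so
\[
\log P_m(\theta)\ \geq\ (\lambda-\eps)m-p\int_0^{s_0}N_m(s)\,\frac{ds}s .
\]
Let $q_n\leq m<q_{n+1}$ and write $q=q_n$, $\delta=\delta_n$, $\sigma=r_q$. We may assume $0<d_m(\theta)\leq1$, and we distinguish three ranges of $s$.

\emph{The range $\delta_{n-1}/2<s\leq s_0$.} Here $\delta_i/2<s\leq\delta_{i-1}/2$ for some $1\leq i<n$, and $m\geq q_{i+1}\geq1/(2\delta_i)$. Lemma~\ref{l.count} gives both $N_m(s)\leq2m/q_i$ and $N_m(s)\leq24sq_im$. Taking the geometric mean, $N_m(s)\leq7m\sqrt s$. This range contributes at most $14m\sqrt{s_0}\leq\eps m/p$ to the integral.

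\emph{The range $\sigma^2<s\leq\delta_{n-1}/2$.} Here $N_m(s)\leq2m/q$, and the contribution is at most $(2m/q)\log\sigma^{-2}=4\eps m/p$.

\emph{The range $s\leq\sigma^2$.} Suppose first that $m\delta\geq\sigma$. By Lemma~\ref{l.count}(ii), the values $\delta/2<s\leq\sigma^2$ contribute at most $\sigma^2(16m+4qm/\sigma)\leq20q\sigma m$, which is at most $\eps m/p$ for large $m$. For $s\leq\delta/2$ we have $N_m(s)\leq1$ by Lemma~\ref{l.count}(i), and $N_m(s)=0$ if $s\leq d_m(\theta)$. These values contribute at most $\log(1/d_m(\theta))$.

Suppose instead that $m\delta<\sigma$. Since $(m,\theta)$ is not resonant, $d_q(\theta)\geq2\sigma$. Every $\theta_k$ with $1\leq k\leq m$ is within $m\delta$ of one of $\theta_1,\dots,\theta_q$. Hence $d_m(\theta)\geq\sigma$, and this range contributes nothing.

Adding up the three ranges proves \eqref{e.lower}.
\end{proof}

Define an increasing sequence of compact sets, and the remainder, by
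\[
\Omega_n=\{\theta\mid\|\theta_k\|\geq2r_{\max\{k,q_n\}}\text{ for all }k\geq1\},\qquad\Omega_\infty=\T^D\setminus\bigcup_n\Omega_n .
\]
The complement of $\Omega_n$ is the union of the balls with centres $\tau_k$ and radii $\varrho_{n,k}=2r_{\max\{k,q_n\}}$. For every $s>0$ there is a constant $C_s$ with
\begin{equation}\label{e.small}
\sum_{k\geq1}\varrho_{n,k}^s\ \leq\ C_s\,q_n\,e^{-s\eps q_n/p}\ \longrightarrow\ 0\qquad(n\to\infty).
\end{equation}
Given $\theta$, we write $x_k=\varphi^+(\theta_k)$ and
\[
\Lambda_m(\theta)=\prod_{k=1}^mg(\theta_k)f'(x_k),\qquad\Lambda_0=1,
\]
for the derivative of $T^m$ along $\Phi^+$.

\begin{lem}\label{l.contr}
If $n$ is sufficiently large, $\theta\in\Omega_n$ and $m\geq q_n$, then
\[
P_m(\theta)\geq e^{(\lambda-8\eps)m},\qquad x_m\geq e^{-10\eps m},\qquad\Lambda_m(\theta)\leq e^{-\eps m}.
\]
Moreover, $x_k>0$ for all $k\geq0$.
\end{lem}
\begin{proof}
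By the definition of $\Omega_n$, the pair $(m,\theta)$ is not resonant and $d_m(\theta)\geq r_m$. So the first estimate follows from Proposition~\ref{p.prod}.

For the second, let $N>m$ and $y_k=\varphi_{N-k}(\theta_k)$. Then $y_N=1$ and $y_{k-1}=\kappa g(\theta_k)\chi(y_k)y_k$. Let $l\geq m$ be the least index with $y_l\geq x_*$. Using the lower bound for $P_l$ and the upper bound for $P_m$, we get
\[
y_m=y_l\,\frac{P_l}{P_m}\prod_{k=m+1}^l\chi(y_k)\ \geq\ x_*\chi(1)\,e^{(\lambda/2-8\eps)(l-m)}e^{-9\eps m}\ \geq\ e^{-10\eps m}
\]
for large $n$. Now let $N\to\infty$. As all $g(\theta_k)$ are positive, it also follows that all $x_k$ are positive.

For the third, let $\nu$ be the number of $k\in\{1,\dots,m\}$ with $x_k\geq x_*$. Then
\[
e^{10\eps m}\ \geq\ \frac{x_0}{x_m}\ =\ P_m\prod_{k=1}^m\chi(x_k)\ \geq\ e^{(\lambda/2-8\eps)m}\chi(1)^\nu .
\]
By \eqref{e.eps}, this implies $\nu\,|\log\chi(1)|\geq\lambda m/4$ and then $\eta^\nu\leq e^{-11\eps m}$. Since $g(\theta_k)=x_{k-1}/f(x_k)$, we conclude that
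\[
\Lambda_m(\theta)=\frac{x_0}{x_m}\prod_{k=1}^m\frac{x_kf'(x_k)}{f(x_k)}\ \leq\ e^{10\eps m}\eta^\nu\ \leq\ e^{-\eps m}.\qedhere
\]
\end{proof}

\begin{prop}\label{p.lip}
For all sufficiently large $n$, the restriction of $\varphi^+$ to $\Omega_n$ is positive and Lipschitz continuous, and $0\leq\varphi_{q_n}-\varphi^+\leq e^{-\eps q_n}$ on $\Omega_n$.
\end{prop}
\begin{proof}
For any $\theta,\theta'\in\T^D$ and $x'\in[0,1]$, concavity gives
\[
g(\theta'_k)f(x')-x_{k-1}\ \leq\ \beta\|\theta-\theta'\|+g(\theta_k)f'(x_k)(x'-x_k).
\]
Apply this for $k=1,\dots,m$ with $\theta'=\theta$ and $x'=\varphi_{m-k}(\theta_k)$ to obtain $\varphi_m(\theta)-\varphi^+(\theta)\leq\Lambda_m(\theta)$. Apply it with $x'=\varphi^+(\theta_k')$ to obtain
\begin{equation}\label{e.onesided}
\varphi^+(\theta')-\varphi^+(\theta)\ \leq\ \beta\|\theta-\theta'\|\sum_{k=0}^{m-1}\Lambda_k(\theta)+\Lambda_m(\theta).
\end{equation}
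By Lemma~\ref{l.contr} and the trivial bound $\Lambda_k\leq\kappa^k$, the series $\sum_k\Lambda_k$ is bounded on $\Omega_n$. Let $m\to\infty$ in \eqref{e.onesided}, and exchange the roles of $\theta,\theta'\in\Omega_n$, to get the Lipschitz property. The other assertions follow directly from Lemma~\ref{l.contr}.
\end{proof}

\section{Dimensions of the upper bounding graph and its physical measure}\label{s.dim}

\begin{thm}\label{t.haus}
Let $T\in\Kcal$. Then $D_H(\Phi^+)=D$ and $D_H(\Pcal)=0$. The measure $\mu$ is $D$-rectifiable, and its pointwise and information dimensions equal $D$.
\end{thm}
\begin{proof}
By \eqref{e.small}, $D_H(\Omega_\infty)=0$, and $\Pcal\subseteq\Omega_\infty$ by Proposition~\ref{p.lip}. A cylinder $B_\varrho(\tau_k)\times[0,1]$ is covered by $C/\varrho$ sets of diameter $C\varrho$. So \eqref{e.small} also gives
\begin{equation}\label{e.rest}
\Hcal^{1+s}(\Omega_\infty\times[0,1])=0\qquad\text{for all }s>0 .
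\end{equation}
The rest of $\Phi^+$ is the union $\Gamma$ of the Lipschitz graphs over the sets $\Omega_n$. Hence $D_H(\Phi^+)\leq D$. The projection to $\T^D$ is Lipschitz and maps $\Phi^+$ onto $\T^D$, so $\Hcal^D(\Phi^+)>0$. For the same reason, and as $\Leb(\Omega_\infty)=0$, we have $\mu(E)\leq C\Hcal^D(E\cap\Gamma)$ for all Borel sets $E$. Thus $\mu$ is $D$-rectifiable.

Finally, let $\theta$ be a Lebesgue density point of $\Omega_n$, let $K$ be the Lipschitz constant of $\varphi^+$ on $\Omega_n$, and let $w=(\theta,\varphi^+(\theta))$. Then
\[
\Leb\big(\Omega_n\cap B_{r/(1+K)}(\theta)\big)\ \leq\ \mu(B_r(w))\ \leq\ Cr^D .
\]
So the pointwise dimension equals $D$ almost everywhere, and hence so does the information dimension.
\end{proof}

We turn to the closure of $\Phi^+$. As in \cite{Ja}, we let an iterated upper bounding line cross a given box and show that later iterates do not undo the crossing. The truncation of $g$ below is what makes this work for every $\rho$.

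\begin{thm}\label{t.fill}
Let $T\in\Kcal$. Then $\overline{\Phi^+}=\supp\,\mu=\Acal$ and $D_B(\Phi^+)=D_P(\Phi^+)=D+1$.
\end{thm}
\begin{proof}
Clearly $\supp\,\mu\subseteq\overline{\Phi^+}\subseteq\Acal$. Since $\varphi^+>0$ almost everywhere, the points $(\bar\theta,c)$ with $0<c<\varphi^+(\bar\theta)$ are dense in $\Acal$. We show that each of them lies in $\supp\,\mu$.

Let $B$ be an open ball around $\bar\theta$, and fix $j\geq1$ with $\tau_j\in B$. Let $n$ be large and put
\[
q=q_n,\qquad t=q^{-p(p+2)},\qquad\tilde g=\max\{g,t\},\qquad\tilde\varphi(\theta)=\Psi_q(\tilde g(\theta_1),\dots,\tilde g(\theta_q)).
\]
The function $\tilde\varphi$ is continuous, $\tilde\varphi(\bar\theta)\geq\varphi^+(\bar\theta)>c$, and $\tilde\varphi(\tau_j)\leq\kappa^{j-1}t<c$. So there is $\xi\in B$ with $\tilde\varphi(\xi)=c$.

We claim that there is a point $\xi'$ with $\|\xi-\xi'\|\leq Cq^{-p-2}$ such that
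\begin{equation}\label{e.xi}
g(\xi'_k)\geq t\quad(1\leq k\leq q)\qquad\text{and}\qquad|\log\varphi_q(\xi')-\log c|\leq C/q .
\end{equation}
If $g(\xi_k)\geq t$ for all $1\leq k\leq q$, take $\xi'=\xi$. Otherwise $g(\xi_l)<t$ for some such index $l$, and then $\|\xi_l\|<\varrho:=\gamma^{-1/p}q^{-p-2}$. As $g\geq t$ on the sphere of radius $\varrho$ about $0$, there is $\xi'$ with $\|\xi-\xi'\|\leq2\varrho$ and $g(\xi_l')=t=\tilde g(\xi_l)$. By \eqref{e.best}, the points $\xi_1,\dots,\xi_q$ are $1/(2q)$-separated. So for $k\neq l$, both $\xi_k$ and $\xi_k'$ have distance at least $1/(4q)$ from $0$, and $g\geq\gamma(4q)^{-p}>t$ at both points. It follows that
\[
|\log\tilde g(\xi_k)-\log g(\xi_k')|\leq Cq^p\varrho\leq Cq^{-2}.
\]
Now \eqref{e.loglip} gives \eqref{e.xi}.

For $\theta$ in the ball $B'$ of radius $tq^{-2}$ around $\xi'$, we have $|g(\theta_k)/g(\xi'_k)-1|\leq\beta q^{-2}$ for $1\leq k\leq q$. Using \eqref{e.loglip} again, we get $|\log\varphi_q-\log c|\leq C/q$ on $B'$. The volume of $B'$ is a constant times a power of $q$, while the complement of $\Omega_n$ has exponentially small measure by \eqref{e.small}. Hence $B'\cap\Omega_n$ has positive measure for large $n$. On this set,
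\[
|\varphi^+-c|\leq C/q+e^{-\eps q}
\]
by Proposition~\ref{p.lip}. As $B$ is arbitrary and $n$ is arbitrarily large, $(\bar\theta,c)\in\supp\,\mu$.

A non-empty relatively open subset of $\Acal$ therefore has positive $\mu$-measure. Since $\varphi^+>0$ almost everywhere, it also has positive $(D+1)$-dimensional volume, by Fubini's theorem. In particular $D_B(\Phi^+)=D_B(\Acal)=D+1$.

Finally, $\Acal\setminus\Phi^+$ is the union of the closed sets $\{(\theta,x)\mid0\leq x\leq\varphi^+(\theta)-1/j\}$. These are nowhere dense in $\Acal$, because they miss the dense set $\Phi^+$. If $\Phi^+\subseteq\bigcup_iA_i$, then by Baire's theorem some $\overline{A_i}$ contains a non-empty relatively open subset of $\Acal$. So $\overline D_B(A_i)=D+1$, and $D_P(\Phi^+)=D+1$.
\end{proof}

By Example~\ref{x.F}, Theorems~\ref{t.haus} and~\ref{t.fill} contain Theorem~\ref{t.dim}.

\section{Hausdorff measure of the upper bounding graph}\label{s.measure}

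\subsection{The case $D=1$}

\begin{thm}\label{t.level}
Let $T\in\Kcal$. For every $0\leq c<\max\varphi^+$, the level set $\{\varphi^+=c\}$ is uncountable. If $D=1$, then $\Hcal^1$ is not $\sigma$-finite on $\Phi^+$.
\end{thm}
\begin{proof}
Let $X$ be the closure of $\{\varphi^+>c\}$. By upper semi-continuity, $\varphi^+\geq c$ on $X$, and the sets $X_j=\{\varphi^+\geq c+1/j\}\subseteq X$ are closed. By Theorem~\ref{t.fill}, every open set that meets $X$ contains a set of positive measure on which $c<\varphi^+<c+1/j$. Hence $X$ has no isolated points and each $X_j$ is nowhere dense in $X$. By Baire's theorem, $X\setminus\bigcup_jX_j$ is uncountable, and $\varphi^+=c$ on this set.

If $D=1$ and $\Phi^+$ were a countable union of sets of finite $\Hcal^1$-measure, then almost every level set would be countable by Lemma~\ref{l.eil}.
\end{proof}

\subsection{The case $D\geq2$}

From now on $T\in\Kcal^*$ and $D\geq2$. For $\theta\notin\Omega_\infty$ let
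\[
Z=\sum_{m\geq1}P_m^{-2},\qquad R_m=\sum_{k=1}^m\frac1{\|\theta_k\|},\qquad H_m=\frac{P_m^{-2}R_m}{(1+Z)^{3/2}},\qquad H=\sum_{m\geq1}H_m .
\]
Note that $Z<\infty$ by Lemma~\ref{l.contr}. The next proof shows that $\varphi^+$ is comparable to $Z^{-1/2}$; compare the explicitly solvable model of \cite{BO}. We first show that $H$ dominates the upper slope
\[
S(\theta)=\limsup_{\theta'\to\theta}\frac{\max\{\varphi^+(\theta')-\varphi^+(\theta),0\}}{\|\theta-\theta'\|}.
\]

\begin{lem}\label{l.slope}
For $\theta\notin\Omega_\infty$ we have $S(\theta)\leq CH(\theta)$.
\end{lem}
\begin{proof}
The derivative of $\sinh t\,(\cosh t)^{-1/3}$ is $\frac23(\cosh t)^{2/3}+\frac13(\cosh t)^{-4/3}\geq1$. This gives Lazarevi\'c's inequality $\sinh^3t\geq t^3\cosh t$ for $t\geq0$. It implies that $\coth^2t-t^{-2}$ increases from $2/3$ to $1$ on $(0,\infty)$. With $t=\kappa x$, these two facts give
\begin{equation}\label{e.tanh}
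f'(x)\leq\kappa\chi(x)^3,\qquad\tfrac23\kappa^2\leq\kappa^2f(x)^{-2}-x^{-2}\leq\kappa^2 .
\end{equation}
Thus $(P_{k-1}x_{k-1})^{-2}=(P_kx_k)^{-2}+c_kP_k^{-2}$ with $c_k\in[\frac23\kappa^2,\kappa^2]$. By Lemma~\ref{l.contr}, $P_kx_k\to\infty$, and so
\[
(P_kx_k)^{-2}=\sum_{m>k}c_mP_m^{-2}\qquad(k\geq0).
\]
In particular $x_0\leq C(1+Z)^{-1/2}$. Since $\prod_{l=1}^k\chi(x_l)=x_0/(P_kx_k)$, the first part of \eqref{e.tanh} gives
\begin{equation}\label{e.Lam}
\Lambda_kx_k\ \leq\ x_0^3\,(P_kx_k)^{-2}\ \leq\ C(1+Z)^{-3/2}\sum_{m>k}P_m^{-2}.
\end{equation}

Next, by concavity,
\[
\varphi^+(\theta')-\varphi^+(\theta)\leq g(\theta_1')f'(x_1)\big(\varphi^+(\theta_1')-x_1\big)+\beta f(x_1)\|\theta-\theta'\| .
\]
Hence $S(\theta)\leq g(\theta_1)f'(x_1)S(\theta_1)+\beta f(x_1)$, and by iteration
\[
S(\theta)\leq\beta\sum_{k=1}^m\Lambda_{k-1}(\theta)f(x_k)+\Lambda_m(\theta)S(\theta_m).
\]
We have $\Lambda_m(\theta)>0$ and $\Lambda_m(\theta)\Lambda_l(\theta_m)=\Lambda_{m+l}(\theta)$. So \eqref{e.onesided}, applied at $\theta_m$, bounds the last term by $\beta\sum_{l\geq m}\Lambda_l(\theta)$, which tends to zero. Finally, $f(x_k)=x_{k-1}/g(\theta_k)\leq Cx_{k-1}/\|\theta_k\|$, and \eqref{e.Lam} yields
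\[
S(\theta)\leq C(1+Z)^{-3/2}\sum_{k\geq1}\frac1{\|\theta_k\|}\sum_{m\geq k}P_m^{-2}=CH(\theta).\qedhere
\]
\end{proof}

\begin{prop}\label{p.int}
The function $H$ is integrable on $\T^D$.
\end{prop}

The proof needs two lemmas on resonant pairs. Fix a large $n$ and write
\[
q=q_n,\qquad v=v_n,\qquad\delta=\delta_n,\qquad\sigma=e^{-\eps q},\qquad t=\delta/\sigma,\qquad\Mcal=\{m\mid q\leq m<\sigma/\delta\}.
\]
We assume $\Mcal\neq\emptyset$, so that $q\delta<\sigma$ and $\delta<t<1$. For $z\in\R^D$, let $z_\perp$ be its component orthogonal to $v$. We cover the set $\{d_q<2\sigma\}$ by the union of tubes
\[
E=\bigcup_{i=1}^q\{\tau_i+z\mid|z|<2\sigma,\ |z_\perp|<t\}
\]
and the sets $\tau_1+A,\dots,\tau_q+A$, where $A=\{z\mid|z|<2\sigma,\ |z_\perp|\geq t\}$. The constants below do not depend on $n$.

\begin{lem}\label{l.tube}
$\displaystyle\int_E\sum_{m\in\Mcal}H_m\,d\theta\leq C\sqrt{q\sigma}$.
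\end{lem}
\begin{proof}
Let $M=\lfloor\sigma/\delta\rfloor$ and $b=1/(1+Z)$. From $Z(\theta)=(\kappa g(\theta_1))^{-2}(1+Z(\theta_1))$ we get, almost everywhere,
\[
\sum_{m\geq k}P_m(\theta)^{-2}=P_{k-1}(\theta)^{-2}Z(\theta_{k-1})=Z(\theta)\prod_{l=1}^{k-1}(1-b(\theta_l)).
\]
Therefore
\[
\sum_{m\in\Mcal}H_m(\theta)\leq b(\theta)^{1/2}\sum_{k=1}^M\frac1{\|\theta_k\|}\prod_{l=1}^{k-1}(1-b(\theta_l)).
\]
Integrate over $E$ and substitute $\vartheta=\theta_k$ in the $k$-th term. With $E'=\bigcup_{k=1}^M(E-k\rho)$ and $w_k(\vartheta)=\prod_{l=1}^{k-1}(1-b(\vartheta+l\rho))$, the result is at most
\[
\int_{E'}\frac1{\|\vartheta\|}\sum_{k=1}^Mb(\vartheta+k\rho)^{1/2}w_k(\vartheta)\,d\vartheta .
\]
We have $b(\vartheta+k\rho)w_k=w_k-w_{k+1}$ and $0\leq w_k\leq1$. By the Cauchy--Schwarz inequality, the inner sum is at most $\sqrt M$.

For $1\leq i\leq q$ and $1\leq k\leq M$ we can write $\tau_i-k\rho=\tau_{i'}-lv$ with $1\leq i'\leq q$ and $0\leq l\leq M$. So $E'$ lies in $q$ tubes of length $6\sigma$ and radius $t$, and $\Leb(E')\leq Cq\sigma t^{D-1}\leq Cq\delta$. Splitting the integral at $\|\vartheta\|=\sqrt{q\delta}$ gives $\int_{E'}\|\vartheta\|^{-1}d\vartheta\leq C\sqrt{q\delta}$. The claim follows since $M\delta\leq\sigma$.
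\end{proof}

\begin{lem}\label{l.radial}
For $1\leq i\leq q$ we have $\displaystyle\int_{\tau_i+A}\sum_{m\in\Mcal}H_m\,d\theta\leq Cq^4\sigma^{D-1}$.
\end{lem}
\begin{proof}
Let $J=\lfloor2\sigma/(q\delta)\rfloor$, so that $J\delta\leq\sigma$. Every $m\in\Mcal$ has the form
\[
m_j=i+h+(j-1)q\qquad\text{with }0\leq h<q\text{ and }1\leq j\leq J .
\]
We fix $h$ and show that $\sum_{j=1}^JH_{m_j}$ has integral at most $Cq^3\sigma^{D-1}$ over $\tau_i+A$. Note that $m_j\leq2jq$.

Let $\theta=\tau_i+z$ with $z\in A$, and put $z_l=z-lv$. Then $t\leq|z_\perp|\leq|z_l|\leq3\sigma$ for $0\leq l\leq J$. Among $\theta_1,\dots,\theta_{m_j}$, the points with index congruent to $i$ modulo $q$ are exactly $z_0,\dots,z_{j-1}$. We call the other points \emph{regular}. By \eqref{e.best}, a regular point has distance at least $1/(2q)-3\sigma\geq1/(4q)$ from $0$, and $\log g$ is $Cq$-Lipschitz on the set of points at least this far from $0$. Define
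\[
s_j(z)=\log P_{m_j}(\tau_i+z),\qquad u_j=e^{-2s_j},\qquad\zeta=\sum_{j=1}^Ju_j ,
\]
as well as $a_1=0$ and $a_j=s_j-s_{j-1}$ for $j\geq2$. We work at points $z$ where all the functions involved are differentiable, which is almost everywhere.

\emph{Step 1. We show that}
\begin{equation}\label{e.radial}
z\cdot\nabla s_j\ \geq\ \tfrac12j-(j-1)a_j+s_j-s_1 .
\end{equation}
Let $\Delta_l=\log g(z_{l+1})-\log g(z_l)$. By $(\Kcal2)$ we have $|\Delta_l|\leq C\delta/|z_l|\leq C\sigma$. By the convexity assumption in $(\Kcal4)$,
\[
z_l\cdot\nabla g(z_l)\geq g(z_l)-C|z_l|^2,\qquad v\cdot\nabla g(z_l)\geq g(z_l)-g(z_{l+1})-C\delta^2 .
\]
Since $z=z_l+lv$, $g(z_l)\geq\gamma|z_l|$ and $e^{\Delta_l}-1\leq\Delta_l+\Delta_l^2$, it follows that
\[
z\cdot\nabla\log g(z_l)\ \geq\ 1-C\sigma-l\Delta_l-Cl\,\delta^2/|z_l|^2 .
\]
The points $z_l$ are spaced $\delta$ apart on a line at distance at least $t$ from $0$. So $\sum_l\delta^2/|z_l|^2\leq C\delta/t=C\sigma$. Each regular point contributes at most $Cq\sigma$ in modulus to $z\cdot\nabla s_j$. Altogether,
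\[
z\cdot\nabla s_j\ \geq\ j-\sum_{l=0}^{j-1}l\Delta_l-Cq^2\sigma j .
\]
The term $l=j-1$ of the sum is at most $C\sigma j$. For $1\leq l\leq j-2$, compare the blocks of $q$ factors that make up $a_{l+2}$ and $a_{l+1}$. They differ by a shift by $v$, and therefore
\[
|a_{l+2}-a_{l+1}-\Delta_l|\leq Cq^2\delta .
\]
Summation by parts gives
\[
\sum_{l=1}^{j-2}l(a_{l+2}-a_{l+1})=(j-1)a_j-(s_j-s_1).
\]
As $j\delta\leq\sigma$, the total error is at most $Cq^2\sigma j$. This is at most $j/2$ for large $n$, which proves \eqref{e.radial}.

\emph{Step 2. With $\psi=(1+\zeta)^{-1/2}$, we show that}
\begin{equation}\label{e.psi}
(1+\zeta)^{-3/2}\sum_{j=1}^Jju_j\ \leq\ 2\,z\cdot\nabla\psi+Cq .
\end{equation}
Multiplying \eqref{e.radial} by $2u_j$ and summing gives
\[
-z\cdot\nabla\zeta\ \geq\ \sum_jju_j-\sum_j(j-1)\,2a_ju_j+\sum_j(2s_j-2s_1)u_j .
\]
For $j\geq2$ we have $2a_ju_j\leq(e^{2a_j}-1)u_j=u_{j-1}-u_j$. Hence the second sum is at most
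\[
\sum_{j=2}^J(j-1)(u_{j-1}-u_j)=\sum_{j=1}^{J-1}u_j-(J-1)u_J\leq\zeta .
\]
In the third sum, $2s_j\geq-\log(1+\zeta)$ and $2s_1\leq4q\log\kappa$. Thus
\[
\sum_jju_j\leq-z\cdot\nabla\zeta+\zeta\big(1+\log(1+\zeta)+4q\log\kappa\big),
\]
and division by $(1+\zeta)^{3/2}$ gives \eqref{e.psi}.

\emph{Step 3. Integration.} We first claim that $\sum_{l<j}|z_l|^{-1/2}\leq Cj|z|^{-1/2}$. If $j\delta\leq|z|/2$, this holds because $|z_l|\geq|z|/2$. Otherwise we use that the $z_l$ are spaced $\delta$ apart on a line and that $|z_l|\geq\delta$. The sum is then at most
\[
C\sum_{l=1}^j(l\delta)^{-1/2}\leq Cj(j\delta)^{-1/2}\leq Cj|z|^{-1/2}.
\]
Let $\omega(z)=(|z|\,|z_\perp|)^{-1/2}\geq1$. As $|z_l|\geq|z_\perp|$, the claim gives
\[
R_{m_j}\leq8jq^2+\sum_{l<j}|z_l|^{-1}\leq Cq^2j\,\omega(z).
\]
Since $Z\geq\zeta$, we deduce from \eqref{e.psi} that
\[
\sum_{j=1}^JH_{m_j}(\tau_i+z)\ \leq\ Cq^2\,\omega(z)\,\big(2\,z\cdot\nabla\psi+Cq\big).
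\]
Use polar coordinates $z=\varrho e$ with $|e|=1$. Then $\omega=\varrho^{-1}|e_\perp|^{-1/2}$, and $|e_\perp|^{-1/2}$ is integrable over the unit sphere. In particular $\int_A\omega\leq C\sigma^{D-1}$. Each ray that meets $A$ does so in an interval $[\varrho_1,2\sigma)$. On it, $\psi$ is Lipschitz with values in $[0,1]$, so integration by parts gives
\[
\int_{\varrho_1}^{2\sigma}\varrho^{D-1}\,\partial_\varrho\psi\,d\varrho\leq(2\sigma)^{D-1}.
\]
Hence $\int_A\omega\,z\cdot\nabla\psi\,dz\leq C\sigma^{D-1}$. This gives the bound $Cq^3\sigma^{D-1}$, and summing over $h$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.int}]
We have $H_m\leq\min\{1,P_m^{-2}\}R_m$. So each $H_m$ is integrable, and it suffices to consider large $m$. If $(m,\theta)$ is not resonant, then $P_m\geq e^{\lambda m/2}d_m$ by Proposition~\ref{p.prod}. In this case
\[
H_m\leq P_m^{-1/2}\,\frac m{d_m}\leq me^{-\lambda m/4}\sum_{k=1}^m\|\theta_k\|^{-3/2}.
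\]
As $D\geq2$, the right-hand side has integral at most $Cm^2e^{-\lambda m/4}$, which is summable in $m$.

By Lemmas~\ref{l.tube} and~\ref{l.radial}, the resonant pairs with $q_n\leq m<q_{n+1}$ contribute at most $Cq_n^5e^{-\eps q_n/2}$ in total. This is summable in $n$.
\end{proof}

\begin{thm}\label{t.finite}
Let $T\in\Kcal^*$ and $D\geq2$. Then $0<\Hcal^D(\Phi^+)<\infty$ and $\varphi^+\in W^{1,1}(\T^D)$.
\end{thm}
\begin{proof}
Positivity was shown in the proof of Theorem~\ref{t.haus}. Extend $\varphi^+|_{\Omega_n}$ to a Lipschitz function $\phi$ on $\T^D$. At every density point of $\Omega_n$ where $\phi$ is differentiable, we have $|\nabla\phi|\leq S\leq CH$ by Lemma~\ref{l.slope}. By the area formula \cite[Chapter 3]{EG}, the part of $\Phi^+$ over $\Omega_n$ has $\Hcal^D$-measure at most $C\int(1+H)\,d\theta$. This bound is finite by Proposition~\ref{p.int} and does not depend on $n$. The sets $\Omega_n$ increase, and the part of $\Phi^+$ over $\Omega_\infty$ is $\Hcal^D$-null by \eqref{e.rest}. Hence $\Hcal^D(\Phi^+)<\infty$.

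By \eqref{e.small} with $s=D-1$, almost every circle parallel to a given coordinate axis is contained in some $\Omega_n$. On such a circle $\varphi^+$ is Lipschitz, and its derivative is bounded in modulus by $S\leq CH$. A bounded measurable function that is absolutely continuous on almost all coordinate lines and has integrable partial derivatives belongs to $W^{1,1}$ \cite[Section 4.9]{EG}.
\end{proof}

By Example~\ref{x.F}, Theorems~\ref{t.level} and~\ref{t.finite} contain Theorem~\ref{t.measure}.

\end{document}
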